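\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\erfc}{erfc}

\title[Error bounds for Blasius' similarity solution]{A short proof of the
Costin--Tanveer error bounds for Blasius' similarity solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solution of $F'''+FF''=0$, $F(0)=F'(0)=0$, $F''(0)=1$, is a rescaling of
Blasius' boundary layer profile. Costin and Tanveer approximated it, with
explicit error bounds, by a polynomial on $[0,\frac52]$ and by a combination of
error functions on $[\frac52,\infty)$. We give a short proof of their theorem,
with slightly smaller constants. On the finite interval a cubic barrier controls
the error. In the far field the parameters are defined from $F$ itself, and the
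error is the remainder in the expansion of an exponential. No fixed point
theorem or Green's function is needed. The numerical input is one table of
Chebyshev coefficients and one value of the error function.
\end{abstract}

\maketitle

\section{Introduction and main results}

When a nonlinear differential equation has no closed form solution, an explicit
approximation with a proved error bound is often the best substitute. A general
way to obtain the bound is to linearize about the approximation, estimate the
inverse of the linearized operator, and construct a true solution nearby by
contraction. If the solution is already known to exist and its derivatives have
definite signs, it can be much shorter to compare it with the approximation
directly. We do this here for the boundary layer on a flat plate.

Blasius' problem \cite{Blasius}, after a scaling, is
\begin{equation}\label{bvp}
f'''+ff''=0\ \text{ on }(0,\infty),\qquad f(0)=f'(0)=0,\qquad f'(\infty)=1 .
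\end{equation}
Weyl \cite{Weyl} proved that it has exactly one solution. Its constants have been
computed to high precision \cite{Boyd}, and Varin \cite{Varin} expressed the wall
stress as a convergent series of rational numbers. Costin and Tanveer \cite{CT}
gave an approximation on the whole half-line with rigorous error bounds. Their
proof uses three contraction arguments: one on a finite interval, supported by
energy estimates for a Green's function on three subintervals; one in a weighted
space at infinity; and one in $\mathbb R^3$, to match the two solutions. Costin,
Kim and Tanveer \cite{CKT} simplified the estimate of the polynomial remainder,
and Kim \cite{Kim} treated other boundary conditions. Both papers keep the three
contractions, and we know of no proof along other lines.

Following T\"opfer \cite{Topfer}, one replaces \eqref{bvp} by the initial value
problem
\begin{equation}\label{ivp}
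F'''+FF''=0\ \text{ on }(0,\infty),\qquad F(0)=F'(0)=0,\qquad F''(0)=1 .
\end{equation}
If $a=F'(\infty)$, then $f(x)=a^{-1/2}F(a^{-1/2}x)$ solves \eqref{bvp}, and the
wall stress is $f''(0)=a^{-3/2}$.

\subsection{The approximation and its error}
Let $p_0,\dots,p_{12}$ be, in this order,
\begin{gather*}
-\tfrac{510}{10445149},\ -\tfrac{18523}{5934},\ -\tfrac{42998}{441819},\
\tfrac{113448}{81151},\ -\tfrac{65173}{22093},\ \tfrac{390101}{6016},\
-\tfrac{2326169}{9858},\\
\tfrac{4134879}{7249},\ -\tfrac{1928001}{1960},\ \tfrac{20880183}{19117},\
-\tfrac{1572554}{2161},\ \tfrac{1546782}{5833},\ -\tfrac{1315241}{32239},
\end{gather*}
and put
\begin{equation}\label{G}
G(x)=\frac{x^2}{2}+x^4\sum_{j=0}^{12}\frac{2p_j}{5(j+2)(j+3)(j+4)}
\Big(\frac{2x}{5}\Big)^{j}.
\end{equation}
For parameters $a>0$, $b$, $c$, write
\[
\ell=ax+b,\qquad t=\frac{\ell^2}{2a},\qquad
I_0(t)=1-\sqrt{\pi t}\,e^{t}\erfc\sqrt t,\qquad J_0(t)=I_0(2t),
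\]
and, where $\ell>0$,
\begin{equation}\label{Phi}
\Phi(x)=\ell+\sqrt{\frac{a}{2t}}\,
\Big[2c\sqrt t\,e^{-t}I_0+c^2e^{-2t}\big(2J_0-I_0-I_0^2\big)\Big].
\end{equation}
Finally, let
$(a_0,b_0,c_0)=\big(\frac{3221}{1946},-\frac{2763}{1765},\frac{377}{1613}\big)$
and
\[
\mathcal S=\Big\{(a,b,c):\
\sqrt{(a-a_0)^2+\tfrac14(b-b_0)^2+\tfrac14(c-c_0)^2}\le 5\times10^{-5}\Big\}.
\]

\begin{Theorem}[Costin and Tanveer {\cite[Theorem 1]{CT}}]\label{main}
Let $F$ solve \eqref{ivp}. Set $F_0=G$ on $I=[0,\frac52]$, $F_0=\Phi$ on
$(\frac52,\infty)$, and $E=F-F_0$. There is exactly one triple
$(a,b,c)\in\mathcal S$ for which
\begin{equation}\label{inner}
|E''|\le3.5\times10^{-6},\qquad |E'|\le4.5\times10^{-6},\qquad
|E|\le4\times10^{-6}\qquad\text{on }I,
\end{equation}
and, for $x\ge\frac52$,
\begin{equation}\label{outer}
\begin{gathered}
|E|\le1.69\times10^{-5}\,t^{-2}e^{-3t},\qquad
|E'|\le9.20\times10^{-5}\,t^{-3/2}e^{-3t},\\
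|E''|\le5.02\times10^{-4}\,t^{-1}e^{-3t}.
\end{gathered}
\end{equation}
\end{Theorem}

As in \cite{CT}, $F_0$ need not be continuous at $\frac52$. At that point $E$
means $F-G$ in \eqref{inner} and $F-\Phi$ in \eqref{outer}.

\begin{Remark}
Several ingredients below are borrowed. The approximation, and the division of
the argument into three parts, come from \cite{CT}. The use of
$F''=\exp(-\int_0^xF)$ to obtain inequalities goes back to Weyl \cite{Weyl}. Its
far-field form \eqref{exact} appears in \cite{CT}, where it gives the leading
asymptotics; here it gives all of \eqref{outer}. Expansion about the asymptote in
iterated Gaussian integrals goes back to Blasius \cite{Blasius}. Bounding the
remainder by the sum of its Chebyshev coefficients is taken from \cite{CKT}, and
the first-contact argument is standard for differential inequalities
\cite{Walter}. What we add is the barrier in \S\ref{barrier}, the direct estimate
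in \S\ref{farend}, and the enclosure of the parameters in \S\ref{match}. No
result of these papers is assumed.
\end{Remark}

We deduce the theorem from three propositions. Put $\rho=1.1\times10^{-6}$.

\begin{Proposition}\label{P1}
On $I$, the error $E=F-G$ satisfies
\[
|E''|\le\rho x,\qquad |E'|\le\rho x^2/2,\qquad |E|\le\rho x^3/6 .
\]
\end{Proposition}

\begin{Proposition}\label{P2}
There are constants $a>0$, $b$ and $c>0$ such that
\begin{equation}\label{limits}
F-\ell\to0,\qquad e^tF''\to\sqrt2\,a^{3/2}c\qquad\text{as }x\to\infty .
\end{equation}
No other triple with $a>0$ satisfies \eqref{outer} for all large $x$. Suppose that
$x_0>0$, $\ell(x_0)>0$ and $t(x_0)\ge1.99$, and put
\[
W(x)=\int_0^\infty\frac{y^2}{2}F''(x+y)\,dy,\qquad
\kappa=\frac{(2a)^{3/2}c^3}{170}\,e^{3W(x_0)} .
\]
Then, for $x\ge x_0$, the error $E=F-\Phi$ satisfies
\begin{equation}\label{far}
0\le E''\le\kappa\frac{e^{-3t}}{t},\qquad
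0\le -E'\le\frac{\kappa}{3\sqrt{2a}}\frac{e^{-3t}}{t^{3/2}},\qquad
0\le E\le\frac{\kappa}{18a}\frac{e^{-3t}}{t^{2}} .
\end{equation}
\end{Proposition}

\begin{Proposition}\label{P3}
The constants in \eqref{limits} satisfy
\begin{equation}\label{box}
\begin{gathered}
1.655178\le a\le1.655206,\qquad -1.565510\le b\le-1.565392,\\
0.23369\le c\le0.23376 .
\end{gathered}
\end{equation}
Moreover $\ell(\frac52)>0$, $t(\frac52)>1.99$ and $W(\frac52)<0.0025$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{P1} gives \eqref{inner} with the constants $2.75\times10^{-6}$,
$3.44\times10^{-6}$ and $2.87\times10^{-6}$. Take $(a,b,c)$ from \eqref{limits}.
To seven decimals, $(a_0,b_0,c_0)=(1.6551901,-1.5654391,0.2337260)$, so
\eqref{box} gives
\[
|a-a_0|\le1.6\times10^{-5},\qquad |b-b_0|\le7.2\times10^{-5},\qquad
|c-c_0|\le4\times10^{-5}.
\]
Since $1.6^2+3.6^2+2^2<5^2$, the triple lies in $\mathcal S$. By Proposition
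\ref{P3} we may take $x_0=\frac52$ in Proposition \ref{P2}, and
\[
\kappa<\frac{0.077\times1.008}{170}<4.6\times10^{-4},\qquad
\frac{\kappa}{3\sqrt{2a}}<8.5\times10^{-5},\qquad
\frac{\kappa}{18a}<1.6\times10^{-5}.
\]
This proves \eqref{outer}. Uniqueness is part of Proposition \ref{P2}.
\end{proof}

\begin{Remark}
From \eqref{box} we also get $f''(0)=0.469600\pm0.000007$. The tolerance in
\cite{CT} is $0.000022$.
\end{Remark}

\section{The interval $I=[0,\frac52]$ and proof of Proposition \ref{P1}}

As long as $F$ exists, $F''=\exp(-\int_0^xF)>0$. Hence $F$ is positive and
increasing for $x>0$, and $F''$ decreases from $1$. In particular $F$ exists on
$[0,\infty)$, and
\begin{equation}\label{basic}
\tfrac12x^2F''(x)\le F(x)\le\tfrac12x^2,\qquad F''(x)\ge e^{-x^3/6}.
\end{equation}

\subsection{Size of the remainder}
Let $R=G'''+GG''$, a polynomial of degree $30$. Substitute
$x=\frac54(1+\cos\theta)$, and write a polynomial $Q$ on $I$ as
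\[
Q=\sum_{k\in\mathbb Z}[Q]_k\,e^{ik\theta},\qquad [Q]_{-k}=[Q]_k .
\]
This is its Chebyshev expansion. By \eqref{G},
$G'''=\sum_jp_j(2x/5)^{j+1}$, and $2x/5=\cos^2(\theta/2)$. The binomial theorem
therefore gives
\begin{equation}\label{rule1}
[G''']_k=\sum_{j=0}^{12}\frac{p_j}{4^{j+1}}\binom{2j+2}{j+1+k}.
\end{equation}
Since $dx/d\theta=-\frac54\sin\theta$, and $x=0$ corresponds to $\theta=\pi$,
\begin{equation}\label{rule2}
[Q]_k=\frac{5}{8k}\big([Q']_{k-1}-[Q']_{k+1}\big)\quad(k\ge1),\qquad
[Q]_0=Q(0)-2\sum_{k\ge1}(-1)^k[Q]_k .
\end{equation}
With $G''(0)=1$ and $G'(0)=G(0)=0$, this yields the coefficients of $G''$, $G'$
and $G$ in turn. Lastly,
\begin{equation}\label{rule3}
[R]_k=[G''']_k+\sum_{j\in\mathbb Z}[G]_j\,[G'']_{k-j}.
\end{equation}
Table \ref{tab} lists the values of the finite rational sums
\eqref{rule1}--\eqref{rule3}, evaluated with twelve decimal places and then
rounded.

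\begin{table}[ht]
\caption{The coefficients multiplied by $10^9$. Each entry is within $1$ of the
exact value. All coefficients vanish for $k>30$.}\label{tab}
\small
\[
\begin{array}{r|rrrr|r}
k&[G''']_k&[G'']_k&[G']_k&[G]_k&[R]_k\\ \hline
0&-294732509&621404918&975799518&1027755472&128\\
1&-97821489&-249546523&415695300&663712364&181\\
2&104541928&-43707562&-86140264&133246525&62\\
3&42042709&26102322&-10693581&-18888291&-7\\
4&-20749219&7621626&4523533&-1835310&1\\
5&-6735700&-2848288&1052405&605072&16\\
6&2037088&-797614&-317041&117782&-1\\
7&921397&195305&-78304&-29746&-11\\
8&-150323&79392&16109&-6583&3\\
9&-94826&-10893&5961&1168&10\\
10&6534&-6444&-704&397&-4\\
11&8270&371&-392&-41&-14\\
12&0&462&19&-22&-12\\
13&-608&0&24&1&12\\
14&0&-27&0&1&41\\
15&0&0&-1&0&-40\\
16&0&0&0&0&-5\\
17&0&0&0&0&1\\
18\text{--}30&0&0&0&0&0
\end{array}
\]
\end{table}

The absolute values in the last column add up to $421$ for $k\ge1$. Allowing one
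unit of rounding for each of the $61$ indices $|k|\le30$, we obtain
\begin{equation}\label{R}
|R|\le(128+2\cdot421+61)\times10^{-9}<\rho\qquad\text{on }I .
\end{equation}
(This is consistent with the bound $9.74\times10^{-7}$ reported in \cite{CKT} for
the same sum.) Setting $\theta=0$ gives, with errors below $10^{-7}$,
\begin{equation}\label{Gend}
G(\tfrac52)\approx2.5816021,\qquad G'(\tfrac52)\approx1.6239256,\qquad
G''(\tfrac52)\approx0.0955692 .
\end{equation}

\subsection{A cubic barrier; end of proof of Proposition \ref{P1}}\label{barrier}
The error $E=F-G$ satisfies
\begin{equation}\label{Eeq}
E'''=-R-GE''-F''E,\qquad E(0)=E'(0)=E''(0)=0 .
\end{equation}
We show that the damping term $GE''$ outweighs $F''E$ as soon as $|E''|$ reaches
$\rho x$.

By \eqref{R}, $|E'''(0)|<\rho$, so $|E''(x)|<\rho x$ for small $x>0$. Suppose that
this inequality first fails at some $x\in(0,\frac52]$. Then
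$\sigma E''(x)=\rho x$ and $\sigma E'''(x)\ge\rho$ for a sign $\sigma=\pm1$, and
two integrations give $|E(x)|\le\rho x^3/6$. At this point, by \eqref{basic},
\[
G-\frac{x^2}{6}F''\ \ge\ F-\frac{\rho x^3}{6}-\frac{x^2}{6}F''
\ \ge\ \frac{x^2}{6}\,(2F''-\rho x)\ >\ 0,
\]
because $F''\ge e^{-125/48}>0.07$ on $I$. Now \eqref{Eeq} and \eqref{R} give
\[
\sigma E'''(x)<\rho-\rho x\Big(G-\frac{x^2}{6}F''\Big)<\rho,
\]
a contradiction. Thus $|E''|\le\rho x$ on $I$, and the other two bounds follow by
integration. \qed

\section{The far field and proof of Proposition \ref{P2}}

For an exponentially decaying function $u$ let $Ku(x)=\int_x^\infty u$, so that
\[
K^nu(x)=\int_0^\infty\frac{y^{n-1}}{(n-1)!}\,u(x+y)\,dy\qquad(n\ge1).
\]

\subsection{The function $\Phi$ as an iterated integral}
In this subsection $a>0$, $b$ and $c$ are arbitrary. Put
\[
\varphi_0=\sqrt2\,a^{3/2}c\,e^{-t},\qquad \varphi_n=K^n\varphi_0 .
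\]
Since $t(x+y)=t(x)+\ell(x)y+ay^2/2$, we have, for $n\ge1$,
\begin{equation}\label{M}
\varphi_n=\varphi_0M_n(\ell,a),\qquad
M_n(\ell,a):=\int_0^\infty\frac{y^{n-1}}{(n-1)!}\,e^{-\ell y-ay^2/2}\,dy .
\end{equation}
Integrating $\varphi_0'=-\ell\varphi_0$ once and then again, with
$K(\ell u)=\ell Ku+aK^2u$, gives
\begin{equation}\label{rec}
\varphi_0=\ell\varphi_1+a\varphi_2,\qquad \varphi_1=\ell\varphi_2+2a\varphi_3 .
\end{equation}

\begin{Lemma}\label{L}
Where $\ell>0$, we have $\Phi=\ell+K^2\big(\varphi_0(1+\varphi_3)\big)$.
\end{Lemma}

\begin{proof}
The definition of $\erfc$ gives
\[
\varphi_0I_0=\varphi_0-\ell\varphi_1=a\varphi_2,\qquad
\varphi_0^2J_0=\varphi_0^2-2\ell K(\varphi_0^2).
\]
As $\sqrt{a/(2t)}=a/\ell$, formula \eqref{Phi} becomes
$\Phi=\ell+\varphi_2+\psi$, where
\[
2a^2\psi=3\varphi_0\varphi_1-\ell\varphi_1^2-4K(\varphi_0^2).
\]
Differentiating and using \eqref{rec}, we find
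\[
2a\psi'=\varphi_0\varphi_2-\varphi_1^2,\qquad
2a\psi''=\varphi_0(\varphi_1-\ell\varphi_2)=2a\varphi_0\varphi_3 .
\]
Both $\psi$ and $\psi'$ vanish at infinity, so $\psi=K^2(\varphi_0\varphi_3)$.
\end{proof}

\subsection{Definition and uniqueness of $(a,b,c)$}
Since $F$ increases, $F''(x+y)\le F''(x)e^{-F(x)y}$ for $y\ge0$. Hence
\begin{equation}\label{crude}
0<K^nF''\le F''/F^n\qquad(x>0).
\end{equation}
Put $g=K^2F''$, and note that $W=K^3F''=Kg$. Since $g''=F''$,
\[
F=ax+b+g
\]
for some constants $a$ and $b$, with $a=F'+KF''>0$. Next,
$(\log F'')'=-\ell-g=(W-t)'$. So there is a constant $c>0$ for which
\begin{equation}\label{exact}
F''=\varphi_0e^{W}.
\end{equation}
As $g$ and $W$ tend to $0$, this proves \eqref{limits}. We fix this triple from
now on. Because $W$ is positive and decreasing, \eqref{exact} gives
\begin{equation}\label{sandwich}
\varphi_n\le K^nF''\le e^W\varphi_n .
\end{equation}

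If any triple with $a>0$ satisfies \eqref{outer} for large $x$, then by Lemma
\ref{L} it satisfies \eqref{limits}. The first limit in \eqref{limits} determines
$a$ and $b$, and the second then determines $c$. This is the uniqueness
assertion.

\subsection{End of proof of Proposition \ref{P2}}\label{farend}
Let $x\ge x_0$ and $\lambda=e^{W(x_0)}$. By Lemma \ref{L} and \eqref{exact}, the
error $E=F-\Phi$ satisfies $E=K^2E''$ and $E''=\varphi_0(e^W-1-\varphi_3)$. Also
$W-\varphi_3=K^3(F''-\varphi_0)$. Hence
\[
E''=\varphi_0\Big[(e^W-1-W)+K^3\big(\varphi_0(e^W-1)\big)\Big].
\]
On $[x_0,\infty)$ we have $0\le e^W-1-W\le\lambda W^2/2$ and
$0\le e^W-1\le\lambda W$, while $W\le\lambda\varphi_3$ by \eqref{sandwich}.
Therefore
\begin{equation}\label{E2}
0\le E''\le\lambda^3\varphi_0\Big[\tfrac12\varphi_3^2+K^3(\varphi_0\varphi_3)\Big].
\end{equation}

Two elementary bounds finish the proof. First, $ay^2/2\ge\sqrt a\,y-\frac12$, so
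\eqref{M} gives $M_3\le\sqrt e\,(\ell+\sqrt a)^{-3}$. Here
$s=\ell/\sqrt a=\sqrt{2t}$ exceeds $1.99$. On this range $\sqrt e\,s/(s+1)^3$ is
decreasing, and it is less than $\frac18$ at $s=1.99$. Thus
\[
\varphi_3\le\frac{\varphi_0}{8a\ell}.
\]
Second, $t(x+y)\ge t(x)+\ell(x)y$. So for $n>0$ and any positive nonincreasing
function $\mu$,
\begin{equation}\label{tail}
K(\mu e^{-nt})\le\frac{\mu e^{-nt}}{n\ell}.
\end{equation}
Three applications of \eqref{tail} with $n=2$ give
$K^3(\varphi_0\varphi_3)\le\varphi_0^2/(64a\ell^4)$. Inserting these bounds in
\eqref{E2}, and using $\ell^2=2at$ and $t\ge1.99$, we get
\[
E''\le\lambda^3\varphi_0^3\Big[\frac1{128a^2\ell^2}+\frac1{64a\ell^4}\Big]
=\lambda^3(2a)^{3/2}c^3\,\frac{1+1/t}{256}\,\frac{e^{-3t}}{t}
\le\kappa\,\frac{e^{-3t}}{t}.
\]
The bounds on $-E'=KE''$ and $E=K^2E''$ in \eqref{far} follow from \eqref{tail}
with $n=3$. \qed

\section{Matching at $x=\frac52$ and proof of Proposition \ref{P3}}\label{match}

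The triple $(a,b,c)$ is already defined, and it remains only to locate it. In this
section functions are evaluated at $x=\frac52$, except in an integrand or a
differential identity. By Proposition \ref{P1} and \eqref{Gend},
\begin{equation}\label{data}
F\approx2.581602,\qquad F'\approx1.623926,\qquad H:=F''\approx0.095569,
\end{equation}
each with error at most $4\times10^{-6}$. Put
\[
\alpha=KF''=a-F',\qquad \beta=K^2F''=F-\ell,\qquad \omega=K^3F''=W .
\]
From \eqref{crude} and \eqref{data},
\begin{equation}\label{first}
\beta<0.0144,\qquad \omega<0.0056,\qquad \ell>2.567 .
\end{equation}

\subsection{Inequalities for $\alpha$, $\beta$ and $\omega$}
Write $M_n=M_n(\ell,a)$. By \eqref{M} and \eqref{exact},
$HM_n=e^\omega\varphi_n$, so \eqref{sandwich} reads
\begin{equation}\label{bo}
e^{-\omega}HM_2\le\beta\le HM_2,\qquad e^{-\omega}HM_3\le\omega\le HM_3 .
\end{equation}
For $\alpha=-g'$ we need a sharper estimate. Integrating the identity
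$(g'e^{-W})'=\varphi_0+gg'e^{-W}$ over $[\frac52,\infty)$ gives
$HM_1-\alpha=e^\omega K(-gg'e^{-W})$. Since $-gg'>0$ and $K(-gg')=\beta^2/2$,
\begin{equation}\label{al}
\tfrac12\beta^2\le HM_1-\alpha\le\tfrac12e^\omega\beta^2 .
\end{equation}
In particular, \eqref{first}--\eqref{al} imply
\begin{equation}\label{deficit}
0\le HM_1-\alpha\le1.1\times10^{-4},\qquad 0\le HM_2-\beta\le1.1\times10^{-4}.
\end{equation}

\subsection{Evaluation of $HM_n$}
We compare $(\ell,a)$ with the point $(2r,r^2)$, where $r=1.2863$. By scaling,
$M_n(2r,r^2)=r^{-n}m_n$ with $m_n=M_n(2,1)$. The value
$\erfc\sqrt2=0.04550026\ldots$ (twice the normal tail probability at $2$; see
\cite[Table 26.1]{AS}) and \eqref{rec} give
\[
m_1=\sqrt{\pi/2}\,e^2\erfc\sqrt2=0.4213692\ldots,\qquad
m_2=1-2m_1,\qquad m_3=\tfrac12m_1-m_2 .
\]
With \eqref{data}, it follows that $|HM_n(2r,r^2)-A_n|\le2\times10^{-6}$, where
\[
A_1=0.031307,\qquad A_2=0.009084,\qquad A_3=0.002399 .
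\]

By \eqref{M}, $\partial_\ell M_n=-nM_{n+1}$ and
$\partial_aM_n=-\frac12n(n+1)M_{n+2}$. On the convex set $\ell\ge2.567$, $a>0$,
which contains both points, $M_k\le\ell^{-k}\le0.39^k$. So for $n=1,2,3$ we have
$H|\partial_\ell M_n|<0.015$ and $H|\partial_aM_n|<0.007$ on that set. Hence
\begin{equation}\label{D}
|HM_n-A_n|\le D:=0.015\,|\ell-2r|+0.007\,|a-r^2|+2\times10^{-6}.
\end{equation}
Conversely, $D$ controls the distance between the two points, because
\begin{align*}
a-r^2&=(F'+A_1-r^2)+(HM_1-A_1)-(HM_1-\alpha),\\
\ell-2r&=(F-A_2-2r)-(HM_2-A_2)+(HM_2-\beta).
\end{align*}
By \eqref{data}, the first brackets on the right lie in
$[6.6,\,6.7]\times10^{-4}$ and $[-8.6,\,-7.8]\times10^{-5}$ respectively. Using
\eqref{deficit} and \eqref{D}, we get
\[
|a-r^2|\le6.7\times10^{-4}+D,\qquad |\ell-2r|\le9\times10^{-5}+D .
\]
Substitution in the definition of $D$ gives $D\le8.04\times10^{-6}+0.022D$. Thus
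\begin{equation}\label{Dsmall}
|HM_n-A_n|\le D<9\times10^{-6}\qquad(n=1,2,3).
\end{equation}

\subsection{End of proof of Proposition \ref{P3}}
Inserting \eqref{Dsmall} in \eqref{bo} and \eqref{al} gives, in this order,
\begin{gather*}
0.002384\le\omega\le0.002408,\qquad 0.009053\le\beta\le0.009093,\\
0.031256\le\alpha\le0.031276 .
\end{gather*}
By \eqref{data}, $a=F'+\alpha$ and $\ell=F-\beta$ then satisfy
\[
1.655178\le a\le1.655206,\qquad 2.572505\le\ell\le2.572553 .
\]
For $b=\ell-\frac52a$ and $t=\ell^2/(2a)$ we obtain
\[
-1.565510\le b\le-1.565392,\qquad 1.99908\le t\le1.99919 .
\]
Finally, \eqref{exact} says that $c=He^{t-\omega}/(\sqrt2\,a^{3/2})$. Here
\[
7.3645\le e^{t-\omega}\le7.3655,\qquad 3.01149\le\sqrt2\,a^{3/2}\le3.01158,
\]
so $0.23369\le c\le0.23376$. This proves Proposition \ref{P3}. \qed

\end{document}
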